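\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\loss}{\mathrm{LOSS}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open-problem}{Open Problem}

\title{Efficiency and Bulow-Klemperer-Style Results\\ for Every Equilibrium of the Call Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{call market}, the sealed-bid double auction that executes all trades at one market-clearing price, here the highest one. It is prior-independent and exactly budget balanced. It is not truthful, and the known proofs that it is nearly efficient rely on independence, smoothness, or noise. We bound its inefficiency in markets of every size, in every equilibrium in which sellers follow their dominant strategy and buyers do not overbid.

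We first assume nothing about the joint distribution of the values or about what buyers know of other traders. With $n$ single-unit sellers and unit-demand buyers, expected welfare is at least the first-best welfare from $n-1$ units plus the expected price. If buyers want up to $L$ units each, at most an $11\,n^{-1/L}$ fraction of the welfare is lost. The exponent is tight, and the call market is asymptotically efficient in the worst case if and only if $L=o(\log n)$.

We then turn to the setting of Babaioff, Goldner and Gonczarowski, in which the buyers' distribution stochastically dominates the sellers', and take buyers to be at least as numerous as sellers. With three more buyers and three more sellers, every equilibrium under every information structure attains the first-best gains from trade of the original market. If buyers know only their own values and play symmetrically, then $2n$ more buyers suffice. So with a single seller two more buyers are enough, which is optimal, whereas deterministic anonymous truthful mechanisms need unboundedly many.
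\end{abstract}

\section{Introduction}

A market designer can spend effort on tuning the rules of a market or on attracting more participants. Bulow and Klemperer~\cite{BK} (henceforth BK) showed that in a single-item auction the second is the better investment: a standard auction with one more bidder earns as much as the optimal auction. Much of the appeal of their theorem is that it concerns an auction that sellers actually use. It says that the familiar institution, with slightly more competition, is as good as anything that could be designed.

\paragraph{Two-sided markets:} When both buyers and sellers have private values, voluntary trade without a subsidy cannot in general be fully efficient~\cite{MS}. Babaioff, Goldner and Gonczarowski~\cite{BGG} (henceforth BGG) asked whether a few more traders can make up the difference. They studied a truthful variant of McAfee's Trade Reduction mechanism~\cite{McAfee} in a market with $n$ sellers and $m$ buyers. If all values are i.i.d., one more buyer lets it match the first-best gains from trade of the original market. If the buyers' distribution only stochastically dominates the sellers', then $n(m+4\sqrt m)$ more buyers suffice. In that case every deterministic, anonymous, prior-independent truthful mechanism needs $\Omega(\log m)$ more buyers, even when $n=1$.\footnote{Throughout, mechanisms are required to be individually rational and to run no deficit.} Cai, Liaw, Mehta and Zhao~\cite{CLMZ} later showed that some absolute constant suffices if both sides can be recruited.

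\paragraph{The call market:} These results concern mechanisms that were designed to be truthful. Such mechanisms cancel trades that the reports show to be profitable, and they may keep part of the gains for themselves. Exchanges typically do something simpler. They cross the reported supply and demand curves and execute all trades at one clearing price. We study this \emph{call market} with the price set at the top of the clearing interval. For unit-demand traders this is the \emph{buyer's bid double auction} of Satterthwaite and Williams~\cite{SW}. For a fixed supply it is the uniform-price auction in which the last accepted bid sets the price.

The difficulty is that buyers shade their bids, by amounts that depend on what they believe about everyone else. Equilibria may be numerous, mixed, and asymmetric. The usual way to prove efficiency is to assume enough randomness that any given trader is unlikely to move the price. The resulting guarantees are asymptotic, and their constants depend on the distributions or on the noise. A BK-style theorem needs an exact comparison in every finite market. We therefore ask how efficient the call market is when no such randomness is assumed, and whether a little more competition brings it up to the first best.

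\paragraph{One price setter:} Our approach starts from a feature of the pricing rule. The price is the report of one particular winner, the \emph{price setter}. Every other winner can raise a winning bid for free, and any loser can displace the price setter by bidding just above the price. Now add up, over all buyers, the equilibrium conditions for raising a bid. With unit demand, the gains of all losers are weighed against the cost to a single trader. It does not matter how likely anyone is to be pivotal, or who knows it. With multi-unit demand, a buyer who wins one more unit also pays more for his other units. We control this by using a continuum of deviations, which turns the equilibrium conditions into a differential inequality.

\subsection{Our Results}

Sellers own one unit each, and truthful reporting is a dominant strategy for them. By an \emph{equilibrium} we mean one in which sellers are truthful and buyers do not bid above their values. Buyers know their own values and, unless we say otherwise, may have arbitrary further information. Table~\ref{tab} summarizes the results.

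\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Demand} & \textbf{Values} & \textbf{Equilibria} & \textbf{Guarantee} & \textbf{Theorem}\\
\hline
$1$ & arbitrary & all & at most one unit is lost & \ref{thm:one}\\
\hline
$1$ & dominance, $m\ge n$ & all & add $3$ buyers and $3$ sellers & \ref{thm:three}\\
\hline
$1$ & dominance, $m\ge n$ & symmetric & add $2n$ buyers (tight for $n=1$) & \ref{thm:buyers}\\
\hline
$L$ & arbitrary & all & relative loss $\Theta_L(n^{-1/L})$ & \ref{thm:multi}, \ref{thm:lower}\\
\hline
$L$ & independent, in $[0,1]$ & all & total loss $O(L\sqrt{n\log n})$ & \ref{thm:indep}\\
\hline
\end{tabular}
\caption{Guarantees for the call market with $n$ sellers and $m$ buyers. In the second and third rows, the listed recruits suffice to match the first-best gains from trade of the original market. ``All'' includes all information structures.}\label{tab}
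\end{table}

\paragraph{Arbitrary values and unit demand:} Our first result says that strategic behavior costs no more than the least valuable unit in the market, and that even this unit is not lost entirely.

\begin{theorem}[See Theorem~\ref{thm:one}]
With unit demand and any joint distribution of values, the expected welfare of every equilibrium is at least the expected first-best welfare from $n-1$ units plus the expected price.
\end{theorem}

We also bound the expected price from below in terms of the values alone. It follows that in any market, one additional seller with a low enough expected value restores the first-best gains from trade. It also follows that if the sellers' values are i.i.d.\ with density bounded below on the range of all values, then the total loss is $O(\log n/n)$, however the buyers' values are distributed.

\paragraph{Stochastic dominance:} Next we obtain a BK-style theorem in which the recruits come from the same populations as the original traders.

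\begin{theorem}[See Theorem~\ref{thm:three}]
Let $m\ge n$, let values be independent, and let the buyers' distribution stochastically dominate the sellers'. With three more buyers and three more sellers, every equilibrium has expected gains from trade at least the first best of the original market.
\end{theorem}

The original traders need not be identically distributed. It is enough that each of them dominates the new sellers. If only buyers can be recruited, the call market gets around the lower bound of BGG for truthful mechanisms.

\begin{theorem}[See Theorem~\ref{thm:buyers} and Proposition~\ref{prop:notone}]
In the same setting, suppose that buyers know only their own values. With $2n$ more buyers, every symmetric equilibrium has expected gains from trade at least the first best of the original market. For $n=1$, one more buyer does not suffice for any $m$.
\end{theorem}

\paragraph{Multi-unit demand:} Buyers who want several units have a reason to reduce their demand. When the price is the \emph{lowest} clearing price, this can waste a constant fraction of the welfare in arbitrarily large markets, even with i.i.d.\ buyers who want two units~\cite{Swinkels,FILRS}. For this reason earlier work adds noise to supply or demand. We show that at the highest clearing price no noise is needed.

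\begin{theorem}[See Theorems~\ref{thm:multi} and~\ref{thm:lower}]
Let buyers have decreasing marginal values for up to $L$ units, and let $n\ge 2L$. Over all joint distributions and all equilibria, the largest fraction of the first-best welfare that is lost lies between $n^{-1/L}/(12L)$ and $11\,n^{-1/L}$. It tends to zero as $n\to\infty$ if and only if $L=o(\log n)$.
\end{theorem}

The slow rate is due to correlation. For independent values in $[0,1]$, the loss per unit is $O(L\sqrt{\log n/n})$, again without noise and under every information structure (Theorem~\ref{thm:indep}).

We have not shown that three recruits per side are necessary.

\begin{open-problem}
Under stochastic dominance, do one more buyer and one more seller suffice for every equilibrium of the call market to match the first best?
\end{open-problem}

\subsection{Additional Related Work}

\paragraph{Equilibria of double auctions:} Following Wilson~\cite{Wilson} and Satterthwaite and Williams~\cite{SW}, Rustichini, Satterthwaite and Williams~\cite{RSW} proved that symmetric equilibria with trade lose an $O(1/n^2)$ fraction of the gains from trade when values are independent and have well-behaved densities. Cripps and Swinkels~\cite{CS} obtain nearly this rate for asymmetric, correlated, multi-unit traders. They assume that each trader retains some independent randomness and that values have no asymptotic gaps or atoms. These two papers allow pricing rules under which both sides shade, which we do not. In exchange, we drop their conditions on values and information and obtain bounds for every market size. Williams~\cite{Williams} studies existence of equilibrium in the buyer's bid double auction.

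\paragraph{Uniform-price auctions:} With unrestricted demand, the price of anarchy of the highest-losing-bid auction is a constant larger than one~\cite{KMST}. Swinkels~\cite{Swinkels}, Feldman et al.~\cite{FILRS}, and Cole and Tao~\cite{CT} prove efficiency in large markets with uncertain supply or participation. The last two also treat several goods. Hartline, Shah and vonAllmen~\cite{HSV} study pay-your-bid auctions with large supply. The insight that competition for a discrete last unit can destroy low-price equilibria appears in Kremer and Nyborg~\cite{KN} and in Burkett and Woodward~\cite{BW}, who analyze last-accepted-bid pricing in specific models.

\paragraph{Informationally robust analysis:} Adding up deviation inequalities is the standard route to price-of-anarchy bounds~\cite{Roughgarden}. Deviations that depend only on one's own value are known to handle correlation~\cite{LP}. The deviation ``raise every bid below $t$ to $t$'' is due to Bergemann, Brooks and Morris~\cite{BBM}, who use it to find the lowest revenue of a first-price auction over all information structures. Theorem~\ref{thm:price} carries their argument over to a market with many units, and our multi-unit proofs use variants of the same deviation.

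\paragraph{Approximation and non-truthful mechanisms:} Without recruitment, mechanisms that depend on the prior can guarantee a constant fraction of the first-best gains from trade~\cite{DMSW,BCWWX}. Feng and Hartline~\cite{FH} showed, in a different setting, that non-truthful prior-independent mechanisms can outperform all truthful ones. Theorem~\ref{thm:buyers} gives an unbounded gap of this kind in the number of recruits.

\section{Preliminaries}

\subsection{Model}

\paragraph{Setting:} There are $n\ge1$ sellers and $m\ge1$ buyers of identical indivisible units. Seller $j$ owns one unit and values it at $s_j\ge0$. Buyer $i$ has marginal values $v_{i1}\ge\dots\ge v_{iL}\ge0$. Until Section~\ref{sec:multi} we take $L=1$, and we write $v_i$ for the value of any trader $i$. Utilities are quasi-linear. Values have finite means, and their joint distribution is otherwise arbitrary.

\paragraph{Welfare and gains from trade:} Let $x_1\ge x_2\ge\cdots$ be the sorted list of all sellers' values and all buyers' marginal values, and let $W^*_k=x_1+\dots+x_k$. The welfare $W$ of an allocation is the total value of the units to their final holders, so the first-best welfare is $W^*_n$. The \emph{gains from trade} (GFT) are $W-\sum_j s_j$. We write
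\[\loss=\E[W^*_n-W]\]
for the expected shortfall, which is the same for welfare and for GFT.

\subsection{The Call Market}

Each seller reports an ask, and each buyer reports bids $b_{i1}\ge\dots\ge b_{iL}\ge0$. All reports are ranked from highest to lowest. Ties favor buyers over sellers, and are broken within each side by a uniformly random priority order. The first $n$ reports \emph{win}, and the others \emph{lose}. The $n$th report is the price $p$, and its owner $w$ is the \emph{price setter}. A buyer buys one unit at price $p$ for each winning bid. A seller whose ask wins keeps her unit, and every other seller sells at $p$. Payments balance exactly.

A seller who sells receives the $n$th highest of the other reports, so asking her value is a dominant strategy. A buyer never gains by bidding above a marginal value. Lowering such bids to the values can only lower the price, and it gives up only units that are worth no more than the price.

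\paragraph{Information and equilibrium:} An \emph{information structure} gives each buyer a signal that reveals at least his own values. The signals may be correlated in any way with each other and with all the values, and they include any private randomness. In an \emph{equilibrium}, sellers ask their values, each buyer's bids are a function of his signal with $b_{ik}\le v_{ik}$, and no buyer can raise his expected utility by using another function of his signal. This covers pure, mixed, correlated, and Bayes-Nash equilibria. We will often use three consequences of the definition: $p\le x_n$; every winning unit has value at least $p$; and every losing seller has value at most $p$.

\subsection{Additional Notation}

For unit demand, let $B(t)$ be the number of buyers with value above $t$, and let $S(t)$ be the number of sellers with value at most $t$. Pairing the $\ell$th highest buyer with the $\ell$th lowest seller shows that the first-best GFT equal
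\begin{equation}\label{eq:gft}
\int_0^\infty\min\{B(t),S(t)\}\,dt .
\end{equation}
We identify a distribution with its distribution function, and say that $F'$ \emph{dominates} $F$ if $F'(t)\le F(t)$ for all $t$. When buyers are drawn from $F_B$ and sellers from $F_S$, all independently, $\opt(n,m)$ denotes the expected first-best GFT. In that setting an equilibrium is \emph{symmetric} if buyers observe only their own values and all use the same mixed strategy. One always exists (Appendix~\ref{app:exist}).

\section{Arbitrarily Correlated Buyers and Sellers}\label{sec:one}

\subsection{At Most One Unit Is Lost}

Let $z$ be the $(n-1)$st highest report. If $n=1$, let $z=x_1$.

\begin{lemma}\label{lem:raise}
Suppose that buyer $i$ alone raises his bid to $t\le v_i$. If he is a winner other than $w$, his utility does not change. If he is $w$, it falls by $\min\{t,z\}-p$. If he is a loser, it does not fall, and if $t>p$ it rises by $v_i-\min\{t,z\}$.
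\end{lemma}

\begin{proof}
If a winner raises his bid, the set of winners does not change. The lowest winning report stays $p$ if $i\ne w$, and becomes $\min\{t,z\}$ if $i=w$. A loser who bids $t>p$ replaces $w$, and the lowest winning report becomes $\min\{t,z\}$. A loser who bids $t\le p$ can win only at price $t\le v_i$.
\end{proof}

\begin{theorem}\label{thm:one}
With unit demand, every equilibrium satisfies $\loss\le\E[\min\{x_n,z\}-p]$. In particular,
\[\E[W]\ \ge\ \E[W^*_{n-1}]+\E[p]\ \ge\ \Bigl(1-\frac1n\Bigr)\E[W^*_n].\]
\end{theorem}

\begin{proof}
No buyer gains by always bidding his value. We add up these conditions using Lemma~\ref{lem:raise}:
\begin{equation}\label{eq:truth}
\E\sum_{i\text{ loses}}(v_i-z)^+\ \le\ \E\bigl[\min\{v_w,z\}-p\bigr].
\end{equation}
Sellers may be included on both sides, since their terms are zero. The $n-1$ winners other than $w$ have values at least $z$. Hence
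\begin{align*}
W&=(n-1)z+\min\{v_w,z\}+\sum_{i\text{ wins}}(v_i-z)^+,\\
W^*_n&\le(n-1)z+\min\{x_n,z\}+\sum_{\text{all }i}(v_i-z)^+ .
\end{align*}
Subtracting, taking expectations, and applying~\eqref{eq:truth} gives the first claim. The rest follows from $W^*_n-x_n=W^*_{n-1}$ and $x_n\le W_n^*/n$.
\end{proof}

The proof uses only the deviation to truthful bidding. It therefore also applies to coarse correlated equilibria without overbidding, and so to the long-run play of no-regret learners who do not overbid. When the sellers' values are spread out, much less than one unit is lost.

\begin{corollary}
Suppose that all values lie in $[0,1]$ and that the sellers' values are i.i.d.\ with density at least $\kappa>0$ on $[0,1]$. The buyers' values may depend arbitrarily on each other and on the sellers'. Then every equilibrium has $\loss\le\frac{1+\ln(n+1)}{\kappa(n+1)}$.
\end{corollary}

\begin{proof}
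No seller's value lies strictly between $p$ and $z$. So $\kappa(z-p)$ is at most the longest of the $n+1$ intervals into which the sellers' quantiles cut $[0,1]$. The expected length of that interval is $\frac1{n+1}\sum_{k=1}^{n+1}\frac1k$.
\end{proof}

If the first-best GFT are of order $n$, this is a relative loss of $O(\log n/n^2)$.

\subsection{A Guarantee on the Price}

By Theorem~\ref{thm:one}, the loss is at most the expected amount by which shading lowers the price of a single unit. We next bound this amount in terms of the distribution of $x_{n+1}$, the lowest competitive price.

\begin{theorem}\label{thm:price}
Let $Q(t)=\Pr[x_{n+1}\le t]$. With unit demand, every equilibrium satisfies
\[\E[p]\ \ge\ \int_0^\infty\bigl(1-\sqrt{Q(t)}\bigr)^2dt .\]
\end{theorem}

\begin{proof}
Fix $t\ge0$, and consider the deviation in which a buyer raises his bid to $t$ whenever $b_i<t\le v_i$. By Lemma~\ref{lem:raise}, only $w$ can be hurt, and by at most $(t-p)^+$. If $p<t<x_{n+1}$, then some loser has value at least $x_{n+1}$. This loser is a buyer, and he gains at least $x_{n+1}-t$. Hence
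\begin{equation}\label{eq:up}
\E\bigl[(x_{n+1}-t)^+\,\one[p<t]\bigr]\le\E[(t-p)^+].
\end{equation}
Taking limits from the right, we may replace $p<t$ by $p\le t$.

Let $\pi$ and $\chi$ be the quantile functions of $p$ and $x_{n+1}$. Write $p=\pi(U)$ with $U$ uniform on $(0,1)$, and let $J(u)=\int_0^u\pi$. Apply~\eqref{eq:up} with $t=\pi(u)$. Since $U\le u$ implies $p\le t$,
\[\int_0^u\chi-u\pi(u)\ \le\ \E\bigl[(x_{n+1}-t)\,\one[U\le u]\bigr]\ \le\ u\pi(u)-J(u).\]
Equivalently, $\bigl(J(u)/\sqrt u\bigr)'\ge\frac12u^{-3/2}\int_0^u\chi$ almost everywhere. Since $J\ge0$, integrating gives
\[\E[p]=J(1)\ge\int_0^1\chi(u)\bigl(u^{-1/2}-1\bigr)du=\int_0^\infty\!\!\int_{Q(t)}^1\bigl(u^{-1/2}-1\bigr)du\,dt=\int_0^\infty\bigl(1-\sqrt{Q(t)}\bigr)^2dt.\qedhere\]
\end{proof}

\begin{corollary}
Add one seller to any unit-demand market. Suppose that her expected value is at most the bound of Theorem~\ref{thm:price} for the augmented market, as it is if her value is zero. Then every equilibrium of the augmented market has expected GFT at least the first best of the original market.
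\end{corollary}

\begin{proof}
By Theorem~\ref{thm:one}, expected welfare exceeds the original first best by at least $\E[p]$. Expected pre-trade welfare has risen only by the new seller's expected value.
\end{proof}

\section{Stochastic Dominance: Adding Buyers and Sellers}\label{sec:three}

\begin{theorem}\label{thm:three}
Consider $n$ sellers and $m\ge n$ unit-demand buyers, each of whose value distributions dominates $F$. Add three sellers with distribution $F$ and three buyers with distributions that dominate $F$. If all values are independent, then every equilibrium of the augmented market, under every information structure, has expected GFT at least the expected first-best GFT of the original market.
\end{theorem}

The setting of BGG is the case in which all sellers have distribution $F=F_S$ and all buyers have distribution $F_B$.\footnote{If in that setting $n>m$ and values are bounded by $\bar v$, apply the theorem after replacing each value $v$ by $\bar v-v$ and exchanging the two sides, as in~\cite[Proposition~A.1]{BGG}. This gives the same conclusion for the call market that uses the lowest clearing price, in which buyers are truthful and sellers are strategic.}

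We compare the loss from strategic bidding with the gain from the recruits separately at each level $t$. If $F(t)$ is not small, the new sellers are likely to supply a unit at price $t$, and this pays for the lost unit. If $F(t)$ is small, demand at $t$ is likely to exceed supply, and the price guarantee applies. The following calculation, proved in Appendix~\ref{app:three}, shows that these two cases cover every level. Let
\[R(f)=(1-f)^3-(3f^2-2f^3)(1-f^3).\]

\begin{lemma}\label{lem:calc}
If $M\ge4$, $f\in[0,1]$, and $0\le Q\le\Pr[\Bin(2M,f)\ge M]$, then $(1-\sqrt Q)^2\ge R(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $t$ and let $f=F(t)$. Let $Z=B(t)-S(t)$ in the original market. Let $X$ be the number of new buyers with value above $t$, and let $Y\sim\Bin(3,f)$ be the number of new sellers with value at most $t$. Put $D=Z+X-Y$.

In the augmented market there are $n+3$ units, and exactly $n+3+D$ values exceed $t$. By Theorems~\ref{thm:one} and~\ref{thm:price}, its loss is at most
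\[\int_0^\infty\Bigl(\Pr[D\ge0]-\bigl(1-\sqrt{\Pr[D\le0]}\bigr)^2\Bigr)dt .\]
By~\eqref{eq:gft}, the recruits raise the expected first-best GFT by $\int_0^\infty\E[G]\,dt$, where
\[G=\min\{Z+X,Y\}-\min\{Z,0\}\ge0 .\]
It therefore suffices to show, for each $t$, that
\begin{equation}\label{eq:level}
\E\bigl[\one[D\ge0]-G\bigr]\le\bigl(1-\sqrt{\Pr[D\le0]}\bigr)^2 .
\end{equation}

Suppose first that $Z<0$. Then $D\ge0$ implies $G=Y-Z\ge1$, so $\one[D\ge0]-G\le0$. Suppose next that $Z\ge0$. Then $\one[D\ge0]-G$ equals $1-Y$ if $D\ge0$, and equals $-(Z+X)$ otherwise. In both cases it is at most $\one[Y=0]-\one[Y\ge2,\,X\ge1]$. The variables $X,Y,Z$ are independent and $\Pr[X\ge1]\ge1-f^3$. So the left side of~\eqref{eq:level} is at most $\max\{R(f),0\}$.

Let $M=m+3\ge4$. The event $D\le0$ says that at least $M$ traders have value at most $t$. There are at most $2M$ traders, and each independently has such a value with probability at most $f$. Thus $\Pr[D\le0]\le\Pr[\Bin(2M,f)\ge M]$, and Lemma~\ref{lem:calc} gives~\eqref{eq:level}.
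\end{proof}

\section{Stochastic Dominance: Adding Only Buyers}\label{sec:buyers}

In this section buyers are drawn from $F_B$ and sellers from $F_S$, all independently. BGG~\cite[Theorem~5.1]{BGG} showed that for deterministic, anonymous, prior-independent truthful mechanisms, the number of buyers to be added cannot be bounded by any function of the number of sellers. For the call market it can.

\begin{theorem}\label{thm:buyers}
Let $F_B$ dominate $F_S$, and let $m\ge n$. Every symmetric equilibrium with $n$ sellers and $m+2n$ buyers has expected GFT at least $\opt(n,m)$.
\end{theorem}

We outline the proof, which is given in Appendix~\ref{app:buyers}. In a symmetric equilibrium the buyers who win are those with the highest values. Gains are therefore lost only when a seller with value $s$ keeps her unit because a buyer with a higher value bids below $s$. That buyer could have bid $s$ and chose not to. This lets us bound the loss at $s$ in terms of the equilibrium utility of a buyer whose value is exactly $s$. That utility is at most what he would get in the VCG mechanism, which is the amount he adds to the first best. By dominance, new buyers add at least as much.

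\begin{proposition}\label{prop:notone}
For every $m\ge1$ there are distributions, with $F_B$ dominating $F_S$, and a symmetric equilibrium with one seller and $m+1$ buyers whose expected GFT are less than $\opt(1,m)$.
\end{proposition}

\begin{proof}
Fix $0<a<1/e$. A buyer has value $0$ with probability $a$, and value $1$ otherwise. Let $F_S(t)=a$ on $[0,1-a^m]$ and $F_S(t)=a^{m+1}/(1-t)$ on $[1-a^m,1-a^{m+1}]$. Then $F_B$ dominates $F_S$. Buyers of value $0$ bid $0$. Buyers of value $1$ randomize so that the overall distribution function of a bid is $a(1-t)^{-1/m}$ on $[0,1-a^m]$. A buyer of value $1$ earns $a^{m+1}$ from every bid in $(0,1-a^{m+1}]$ and no more from any other bid, so this is an equilibrium.

Almost surely the seller sells only when her value is $0$, so the expected GFT are $a(1-a^{m+1})$. On the other hand,
\[\opt(1,m)=(1-a^m)\int_0^1F_S=(1-a^m)\bigl(a+a^{m+1}\ln(1/a)\bigr).\]
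This is larger by $a^{m+1}\bigl[(1-a^m)\ln(1/a)-(1-a)\bigr]>0$.
\end{proof}

\section{Buyers with Multi-Unit Demand}\label{sec:multi}

\subsection{A Positive Result}

For $t\le v_{ik}$, we say that buyer $i$ makes a \emph{$(k,t)$-raise} if he replaces $b_{ij}$ by $\max\{b_{ij},t\}$ for all $j\le k$. His bids remain nonincreasing and at most his values.

\begin{lemma}\label{lem:multi}
The change in buyer $i$'s utility from a $(k,t)$-raise satisfies the following.
\begin{enumerate}
\item[(a)] It is always at least $-L(\min\{t,x_n\}-p)^+$.
\item[(b)] Let $i\ne w$. The change is zero if his $k$th bid wins. If that bid loses, the change is at least $\bigl[(v_{ik}-t)-(L-1)(t-p)\bigr]\one[t>p]$.
\item[(c)] If his $k$th bid loses and $t>x_n$, the change is at least $(v_{ik}-x_n)-(L-1)(x_n-p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that he won $q$ units before the raise. He still wins them. The new price $p'$ satisfies $p\le p'\le\max\{p,t\}$, and $p'\le x_n$ because nobody overbids. Any additional unit is among his first $k$ and is worth at least $p'$ to him. This gives~(a).

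For (b), if his $k$th bid wins, then only winning bids are raised and the report of $w$ still sets the price. If it loses and $t\le p$, use~(a). If it loses and $t>p$, then at most $n-q-1$ reports of the others exceed $p$, so his $(q+1)$st bid now wins. He gains at least $v_{ik}-t$ on that unit, and pays at most $t-p$ more for each of his $q\le L-1$ old units. For (c), we have $t>p'$, so his $k$th bid now wins, at a price of at most $x_n$.
\end{proof}

Fix a set of $n$ units with the highest values, and let $\mathcal O$ consist of those among them that belong to buyers and lose. Winning units are worth at least $p$, and losing sellers have values at most $p$. So
\begin{equation}\label{eq:swap}
W^*_n-W\le\sum_{(i,k)\in\mathcal O}(v_{ik}-p),\qquad|\mathcal O|\le n .
\end{equation}

\begin{theorem}\label{thm:multi}
For every joint distribution of values and every information structure, every equilibrium satisfies
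\[\loss\ \le\ 11\,n^{1-1/L}\,\E[x_n]\ \le\ 11\,n^{-1/L}\,\E[W^*_n].\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:one} we may assume $L\ge2$. Let $\Delta=\E[x_n-p]$. Put $y_i=p$ for $i\ne w$, and $y_w=x_n$. By Lemma~\ref{lem:multi}, a $(k,t)$-raise changes the utility of buyer $i$ by at least
\[\bigl[(v_{ik}-t)-(L-1)(t-y_i)\bigr]\,\one[b_{ik}\text{ loses},\ t>y_i]\;-\;L(x_n-p)\,\one[i=w].\]
For $\tau\in[0,1]$ define
\[I(\tau)=\E\sum_{(i,k):\,b_{ik}\text{ loses}}(\tau v_{ik}-y_i)^+ .\]
This function is convex and Lipschitz, $I(0)=0$, and $I'(\tau)=\E\sum v_{ik}\one[\tau v_{ik}>y_i]$ almost everywhere, with the sum over the same pairs. For each $i$ and $k$, always making the $(k,\tau v_{ik})$-raise is an available deviation. Adding up the corresponding equilibrium conditions gives
\[(1-\tau)\,I'(\tau)\le(L-1)\,I(\tau)+L^2\Delta .\]
Equivalently, $\bigl((1-\tau)^{L-1}I(\tau)\bigr)'\le L^2\Delta(1-\tau)^{L-2}$. Hence, for $0<\eps<1$,
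\[I(1-\eps)\le\frac{L^2}{L-1}\,\eps^{1-L}\Delta\le2L\,\eps^{1-L}\Delta .\]

Let $\eps=(L/n)^{1/L}$, so that $L\eps^{1-L}=\eps n$. Since $7L^{1/L}<11$, it suffices to prove that $\loss\le7\eps n\,\E[x_n]$. Suppose first that $\eps\le1/2$, and let $\tau=1-\eps$. Since $y_i\le x_n$,
\[v_{ik}-p=\frac{\tau v_{ik}-y_i}{\tau}+(y_i-p)+\frac{\eps}{\tau}\,y_i\le2(\tau v_{ik}-y_i)^++(y_i-p)+2\eps x_n .\]
The middle term is nonzero for at most $L$ units. By~\eqref{eq:swap},
\[\loss\le2I(1-\eps)+L\Delta+2\eps n\,\E[x_n]\le\bigl(5L\eps^{1-L}+2\eps n\bigr)\E[x_n]=7\eps n\,\E[x_n].\]

If $\eps>1/2$, a cruder bound is enough. A buyer who bids truthfully faces a price of at most $x_n$, so his utility is at least $\sum_k(v_{ik}-x_n)^+$. Welfare equals $np$, plus the buyers' utilities, plus $\sum_j(s_j-p)^+$. Hence $\E[W]\ge\E\bigl[np+\sum_\ell(x_\ell-x_n)^+\bigr]=\E[W^*_n]-n\Delta$, and $n\Delta\le7\eps n\,\E[x_n]$.
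\end{proof}

As before, this yields a BK-style statement. If $k\ge11(n+k)^{1-1/L}$, then adding $k$ sellers of value zero to any market makes every equilibrium match the original first-best GFT, because $W^*_{n+k}-k\,x_{n+k}\ge W^*_n$.

\subsection{A Matching Negative Result}

\begin{theorem}\label{thm:lower}
Let $1\le K\le L$ and $n\ge2L$. There are a joint distribution of values and a pure equilibrium, in which buyers observe only their own values, with
\[\loss\ \ge\ \frac{K(L-K+1)}{12L^2}\;n^{-1/K}\;\E[W^*_n]\ >\ 0 .\]
\end{theorem}

In the construction (Appendix~\ref{app:multi}), a buyer assigns a small probability to being the only active buyer, in which case he sets the price. This slight reason to bid low sustains demand reduction by all buyers, provided that the price follows a suitable power law.

Taking $K=L$ gives a relative loss of $n^{-1/L}/(12L)$. So Theorems~\ref{thm:one} and~\ref{thm:multi} have the right order for every fixed $L$. Taking $K=\lceil L/2\rceil$ gives $n^{-2/L}/48$, which is bounded away from zero when $L=\lfloor c\ln n\rfloor$ for a constant $c>0$. The example extends to any larger $L$ by appending marginal values of zero. Together with Theorem~\ref{thm:multi}, this shows that the worst-case relative loss tends to zero if and only if $L=o(\log n)$.

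\subsection{Independent Values}

With independent values, it is exponentially unlikely that competition is much weaker than expected. This outweighs the factor, exponential in $L$, that appears when we integrate the differential inequality. The proof is in Appendix~\ref{app:multi}.

\begin{theorem}\label{thm:indep}
Let $n\ge2$. Suppose that all values lie in $[0,1]$ and are independent across traders. Then every equilibrium, under every information structure, has $\loss\le10L\sqrt{n\ln n}$.
\end{theorem}

\section{Concluding Remarks}

We have shown that the near-efficiency of the call market does not depend on traders being uncertain about each other. It follows from the fact that the price is set by one winner whom any loser can displace. This gives guarantees that need no assumption on values or information, and it gives BK-style theorems for an exactly budget-balanced mechanism that is already in use.

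Our arguments need one side of the market to consist of single-unit traders, so that this side has a dominant strategy. They do not cover multi-unit traders on both sides, or several goods that are substitutes. Our results also concern the call market only, and do not determine how many buyers the truthful mechanism of BGG needs. Finally, we do not know whether Theorem~\ref{thm:buyers} extends to asymmetric equilibria, or whether the rate in Theorem~\ref{thm:indep} is tight.

\appendix

\section{Existence of Symmetric Equilibria}\label{app:exist}

\begin{proposition}
With unit demand, a symmetric equilibrium exists for all $F_B$ and $F_S$ with finite means.
\end{proposition}

\begin{proof}
We use a standard discretization. Restrict each buyer to the bids in $\{0,1/k,\dots,k\}$ that do not exceed his value. Kakutani's theorem, applied to the common bid distribution, gives a symmetric equilibrium of the restricted game. Let $u_k(v)$ be the optimal expected utility of a buyer with value $v$ in it. Pass to a subsequence along which the joint law of the values, the bids, and the set of winners converges weakly. In the limit, the pairs $(v_i,b_i)$ are i.i.d.\ and independent of the sellers, $b_i\le v_i$, and the winners have $n$ highest reports, with ties broken in some way.

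Let $u(v)$ be the supremum of the expected utility of value $v$ against the limiting bids. For $v>0$, this supremum is approached by bids below $v$ that almost surely tie with no other report. Hence $u\le\liminf_k u_k$. A buyer's realized utility is continuous in the values, the bids, and the set of winners, and it lies in $[0,v_i]$. By Fatou's lemma, its expectation in the limit is at least $\E[u(v_i)]$. It is also at most the utility he would get by winning all ties, whose expectation given $(v_i,b_i)$ is at most $u(v_i)$. So equality holds throughout. That is, almost surely $b_i$ would be optimal if he won all ties, and in the limit no buyer with $v_i>b_i$ loses a tie.

It remains to check that no such buyer loses a tie under the actual rule. Otherwise there is a bid $\beta$ with $\Pr[v_i>b_i=\beta]>0$ such that, with positive probability, the price is $\beta$ and not all buyers who bid $\beta$ can be served. Given the reports, the buyers' values are independent. So with positive probability all these buyers have values above $\beta$. One of them then loses however ties are broken, a contradiction.
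\end{proof}

\section{Missing Proofs from Section~\ref{sec:three}}\label{app:three}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
For $f\ge1/2$ we have $(1-f)^3\le(1-f)/4$ and $(3f^2-2f^3)(1-f^3)\ge(1-f)/2$, so $R(f)\le0$. On $[0,1/2]$ the polynomial
\[R(f)=1-3f+f^3+3f^5-2f^6\]
is decreasing, and $R(3/8)<0$. So we may assume $f\le3/8$.

Let $N\sim\Bin(2M,f)$. Replacing $M$ by $M+1$ changes $\Pr[N\ge M]$ by
\[f^2\Pr[N=M-1]-(1-f)^2\Pr[N=M],\]
which is nonpositive for $f\le1/2$. Hence $Q\le T(f)$, where $T(f)=\Pr[\Bin(8,f)\ge4]$.

If $0.3\le f\le3/8$, then $T(f)\le T(3/8)=0.348\ldots<0.36$. Therefore
\[(1-\sqrt Q)^2>0.16>0.132\ldots=R(0.3)\ge R(f).\]
Now let $f\le0.3$. The function $T'(f)/f=280f^2(1-f)^4$ increases on $(0,1/3]$, and hence so does $T(f)/f^2$. Since $T(0.3)=0.194\ldots<0.45^2$, we get $\sqrt Q\le3f/2$. Thus $(1-\sqrt Q)^2\ge1-3f+\frac94f^2\ge R(f)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:buyers}}\label{app:buyers}

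\begin{proof}[Proof of Theorem~\ref{thm:buyers}]
Let $M=m+2n$ and $c=M/(M-n)\le3/2$. Fix a buyer $i$. Let $y$ be the $n$th highest of the other reports, and let $H$ be its distribution function. Let $X(b)$ be his probability of winning with bid $b$. He wins if $b>y$, loses if $b<y$, and wins a tie whenever he has top priority. So
\begin{equation}\label{eq:X}
\Pr[y<b]+\tfrac1M\Pr[y=b]\le X(b)\le H(b).
\end{equation}
For every $v\ge0$, let $u(v)$ be the supremum, over all bids, of his expected utility when his value is $v$. The function $u$ is convex and Lipschitz, and $u(0)=0$. Almost surely $b_i$ attains $u(v_i)$, and then $X(b_i)$ is a subgradient of $u$ at $v_i$. By symmetry, $H$, $X$, and $u$ are the same for all buyers.

Let $A(s)$ be the number of buyers who bid at least $s$. Let $A'$ and $B'$ denote the counts $A$ and $B$ without buyer $i$. Finally, let $P_j(t)=\Pr[B(t)<S(t)]$ in the market with $n$ sellers and $j$ buyers.

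\medskip\noindent\emph{Step 1: the winning buyers are those with the highest values.}
Almost surely, a buyer with $v_i>b_i$ does not lose with $y=b_i$, since otherwise a slightly higher bid would be better. We refer to this as the \emph{tie property}.

Suppose that buyer $i$ loses, buyer $j$ wins, and $v_i>v_j$. Then $b_i\le y\le b_j<v_i$, so $b_i<y$ by the tie property. Subgradients are monotone, so $X(b_j)\le X(b_i)\le H(b_i)$. By~\eqref{eq:X} this forces $H(b_j)=H(b_i)$. Thus $y>b_i$ and $H(y)=H(b_i)$. This has probability zero, because $y$ is independent of $b_i$.

Let $s^{(\ell)}$ be the $\ell$th lowest seller's value. There are at least $\ell$ trades exactly when $A(s^{(\ell)})\ge\ell$. Therefore
\begin{equation}\label{eq:loss}
\loss=\E\sum_{\ell=1}^n\int_{s^{(\ell)}}^\infty\one\bigl[A(s^{(\ell)})<\ell\le B(v)\bigr]\,dv .
\end{equation}

\medskip\noindent\emph{Step 2: the slope of $u$.}
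Let $\beta(v)$ be the essential infimum of the bids of buyers with value above $v$, or $\infty$ if such values have probability zero. This function is nondecreasing. Let $u$ be differentiable at $v$, and suppose that $\beta=\beta(v)\le v$. We claim that
\begin{equation}\label{eq:slope}
u'(v)\le H(\beta),\qquad\text{and almost surely}\quad y\le\beta\ \Longrightarrow\ B'(v)<S(\beta).
\end{equation}
There are bids $b\ge\beta$, arbitrarily close to $\beta$, that are optimal for values above $v$. They satisfy $u'(v)\le X(b)\le H(b)$, so the first part follows from the right-continuity of $H$.

For the second part, $y\le\beta$ means that fewer than $S(\beta)$ other buyers bid above $\beta$. This settles the case in which buyers with value above $v$ almost surely bid above $\beta$. In the remaining case, buyer $i$ has $v_i>v$ and $b_i=\beta$ with positive probability, independently of the other traders. If also $y\le\beta$ and $B'(v)\ge S(\beta)$, then the price is $\beta$, and more than $S(\beta)$ buyers with values above $\beta$ bid at least $\beta$. One of them loses a tie. By the tie property this has probability zero, which proves~\eqref{eq:slope}.

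It follows that $u'(v)\le P_{M-1}(v)$ when $\beta(v)\le v$. The same bound holds when $\beta(v)>v$. Indeed, $u'(v)\le H(v)$ because value $v$ need not bid above $v$, and in this case $y\le v$ implies $B'(v)<S(v)$. Hence
\begin{equation}\label{eq:vcg}
u(s)\le\int_0^sP_{M-1}(t)\,dt .
\end{equation}

\medskip\noindent\emph{Step 3: bounding the loss.}
Generate the sellers' values as $s(\xi_j)$, where $s(\cdot)$ is the quantile function of $F_S$ and the $\xi_j$ are independent and uniform. Fix $\xi\in(0,1)$, let $s=s(\xi)$, and let $N_\xi$ be the number of sellers with $\xi_j\le\xi$. Then $S(t)\le N_\xi\le S(s)$ for all $t<s$. For $v\ge s$ put
\[\psi(\xi,v)=\Pr\bigl[A(s)<N_\xi\le B(v)\bigr].\]
The $\ell$th lowest of the $\xi_j$ has density $(\ell/\xi)\Pr[N_\xi=\ell]$, and the buyers' values and bids are independent of the sellers. So~\eqref{eq:loss} gives
\[\loss\le n\int_0^1\int_{s(\xi)}^\infty\psi(\xi,v)\,dv\,\frac{d\xi}{\xi}.\]

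We have $\psi(\xi,v)=0$ unless $\beta(v)<s$, and the values $v\ge s$ with $\beta(v)<s$ form an interval that starts at $s$ or is empty. Take such a $v$. Since $N_\xi\le n$, deleting a uniformly random buyer preserves the event that defines $\psi$ with probability at least $1/c$. The event $A'(s)<N_\xi\le B'(v)$ implies $y\le s$, and by~\eqref{eq:slope} it implies $y>\beta(v)$ almost surely. So for almost every such $v$,
\[\psi(\xi,v)\le c\bigl(H(s)-H(\beta(v))\bigr)\le c\bigl(H(s)-u'(v)\bigr).\]
A buyer with value $\phi>s$ can bid just above $s$, so $u(\phi)\ge(\phi-s)H(s)$. Therefore $\int_s^\phi(H(s)-u'(v))\,dv\le u(s)$ for every $\phi>s$, and so $\int_s^\infty\psi(\xi,v)\,dv\le c\,u(s)$. Combining this with~\eqref{eq:vcg} and exchanging the order of integration, we get
\begin{equation}\label{eq:log}
\loss\le nc\int_0^1u(s(\xi))\,\frac{d\xi}{\xi}\le nc\int_0^\infty P_{M-1}(t)\ln\frac1{F_S(t)}\,dt,
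\end{equation}
where the integrand is zero when $P_{M-1}(t)=0$.

\medskip\noindent\emph{Step 4: the gain from the recruits.}
By~\eqref{eq:gft},
\[\opt(n,M)-\opt(n,m)=\int_0^\infty\bigl(1-F_B(t)\bigr)\sum_{j=m}^{M-1}P_j(t)\,dt .\]
Fix $t$ with $P_{M-1}(t)>0$, and let $a=F_B(t)$. Then $a>0$, because $M-1\ge n$. In the market with $M-1$ buyers, the event $B(t)<S(t)$ leaves at least $M-n$ buyers with value at most $t$. By symmetry, given this event, the last buyer is one of them with probability at least $1/c$. So $aP_{M-2}\ge P_{M-1}/c$. Also, $P_j$ is nonincreasing in $j$. With $\rho=(ca)^{-1/2}$ we get
\[\sum_{j=m}^{M-1}P_j\ge\bigl(1+(2n-1)\max\{1,\rho^2\}\bigr)P_{M-1}\ge2n\rho\,P_{M-1}.\]
Finally, $(1-a)/\sqrt a\ge\ln(1/a)\ge\ln(1/F_S(t))$ by dominance, and $2/\sqrt c\ge c$ because $c\le3/2$. So the integrand of the gain is at least $nc\,P_{M-1}(t)\ln(1/F_S(t))$. By~\eqref{eq:log}, the gain covers the loss.
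\end{proof}

\section{Missing Proofs from Section~\ref{sec:multi}}\label{app:multi}

\subsection{Proof of Theorem~\ref{thm:lower}}

There are $h=\lfloor n/L\rfloor\ge2$ buyers. Let $\delta_0=h^{-1/K}$ and $\eps=K\delta_0/L\le\delta_0$. An \emph{active} buyer has value $2$ for each of $L$ units, and an inactive buyer has value $0$. Let $\delta\ge\delta_0$ be a random variable with $\Pr[\delta\ge d]=(\delta_0/d)^K$ for $d\ge\delta_0$. Values are drawn as follows.
\begin{itemize}
\item With probability $1/2$ the market is \emph{thin}. One uniformly random buyer is active, $K$ sellers have value $1$, and the other sellers have value $2$.
\item Otherwise we draw $\delta$. If $\delta\ge1$, all values are zero. If $\delta<1$, the market is \emph{crowded}. All buyers are active, $h(K-1)+1$ sellers have value $2-\delta$, and the other sellers have value $2-\eps$.
\end{itemize}
Inactive buyers bid $0$. Active buyers bid $2$ for their first $K-1$ units and $1$ for the rest. In a thin market the active buyer then buys $K$ units at price $1$. In a crowded market each buyer buys $K-1$ units at price $2-\delta$.

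We check that this is an equilibrium. Since $\Pr[\delta\ge1]=1/h$, the beliefs of an active buyer are described by drawing $\delta$ and reading $\delta\ge1$ as a thin market. Consider any bids that do not exceed his values, and let his $k$th bid for $k=K$ be $2-d$.

In a thin market, the price is at least $2-\min\{d,1\}$, and it equals $2$ if he buys more than $K$ units. So his utility is at most $K\min\{d,1\}$. In a crowded market, the price is at least $2-\delta$. If $\delta<d$, he buys at most $K-1$ units, for a utility of at most $(K-1)\delta$. Moreover, at least $n-K$ reports of the others are $2-\eps$ or higher. So the price is at least $2-\max\{d,\eps\}$, and he can buy more than $K$ units only if $d\le\eps$.

If $d\le\eps$, his utility is therefore at most $L\eps=K\delta_0$ in every state. If $\eps<d\le1$, his expected utility is at most
\[\E\bigl[(K-1)\delta\,\one[\delta<d]\bigr]+Kd\Pr[\delta\ge d].\]
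For $d\le\delta_0$ this equals $Kd\le K\delta_0$, and for $d\ge\delta_0$ direct integration shows that it equals $K\delta_0$. If $d>1$, the bound for $d=1$ applies. The prescribed bids have $d=1$ and attain that bound, so they are optimal.

The market is crowded with probability $(h-1)/(2h)$. Since $hL\le n$, one could then move $h(L-K+1)$ more units from sellers to buyers and gain at least $\eps$ on each. So $\loss\ge(h-1)(L-K+1)\eps/2$. The theorem follows from $W^*_n\le2n$, $h-1\ge(h+1)/3\ge n/(3L)$, and $\delta_0\ge n^{-1/K}$.\qed

\subsection{Proof of Theorem~\ref{thm:indep}}

Since $\loss\le n$, we may assume that $10L\sqrt{n\ln n}<n$. Then $n>100$ and $10L<\sqrt n$. Let $d=4L\sqrt{n\ln n}\le0.4n$. Let $V(t)$ be the number of entries of the list $x_1,x_2,\dots$ that exceed $t$. It is a sum of independent variables in $[0,L]$, one per trader. Let $\theta\le1$ be the smallest $t\ge0$ with $\E[V(t)]\le n+d$.

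\paragraph{High prices:} If $p>\theta$, then all winning units have value above $\theta$, so exactly $V(\theta)-n$ losing units do. By~\eqref{eq:swap}, the event $p>\theta$ contributes at most
\[\E[(V(\theta)-n)^+]\le d+\sqrt{\operatorname{Var}V(\theta)}\le d+\sqrt{2Ln}\]
to the loss.

\paragraph{The price is rarely much below $\theta$:} Let $A$ be the number of losing units of value at least $\theta$ that belong to buyers other than $w$. Put $I(t)=\E[A\,(t-p)^+]$ and $t_0=\theta-1/n$. We claim that
\begin{equation}\label{eq:tail}
I(t_0)\le\frac L{2n}\qquad\text{and}\qquad\E[(t_0-p)^+]\le\frac1n .
\end{equation}
This is trivial if $t_0\le0$. Otherwise $\theta>0$, so the number $V'$ of entries that are at least $\theta$ has mean at least $n+d$. By the Chernoff bound,
\[\eta:=\Pr[V'<n+2L]\le\exp\Bigl(-\frac{(d-2L)^2}{2L(n+d)}\Bigr)\le n^{-2L-1}.\]
If $V'\ge n+2L$ and $p<\theta$, then $A\ge L$. Hence $\E[(t-p)^+]\le I(t)/L+\eta$ for $t<\theta$.

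For such $t$, consider the deviations in which buyer $i$ makes a $(k,t)$-raise whenever $v_{ik}\ge\theta$. Adding them up over $i$ and $k$ with Lemma~\ref{lem:multi}(a,b) gives, for almost every $t\in(0,\theta)$,
\[(\theta-t)\,I'(t)\le(L-1)I(t)+L^2\,\E[(t-p)^+]\le2L\bigl(I(t)+L\eta/2\bigr).\]
Since $I(0)=0$, integrating gives $I(t_0)\le(L\eta/2)(\theta n)^{2L}\le L/(2n)$. Then $\E[(t_0-p)^+]\le1/(2n)+\eta\le1/n$, which proves~\eqref{eq:tail}.

\paragraph{Low prices:} Now let buyer $i$ make a $(k,t)$-raise whenever $v_{ik}>\theta+L/n$. Add up these deviations with Lemma~\ref{lem:multi}(a,b), and let $t$ decrease to $\theta$. With the sums taken over losing units of buyers other than $w$ that have $v_{ik}>\theta+L/n$, we obtain
\[\E\Bigl[\one[p\le\theta]\sum\bigl(v_{ik}-\theta-L(\theta-p)\bigr)\Bigr]\le L^2 .\]
Since $\theta-p\le1/n+(t_0-p)^+$ and the sum has at most $A$ terms, \eqref{eq:tail} gives
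\[\E\Bigl[\one[p\le\theta]\sum(v_{ik}-\theta-L/n)\Bigr]\le L^2+L\,I(t_0)\le2L^2 .\]
In~\eqref{eq:swap}, the units of $w$ contribute at most $L$. Each of the at most $n$ other units satisfies
\[v_{ik}-p\le(v_{ik}-\theta-L/n)^++\frac{L+1}n+(t_0-p)^+ .\]
So the event $p\le\theta$ contributes at most $L+2L^2+(L+1)+1\le6L^2$ to the loss. Altogether,
\[\loss\le d+\sqrt{2Ln}+6L^2\le10L\sqrt{n\ln n}.\tag*{\qedsymbol}\]

\begin{thebibliography}{99}\small

\bibitem{BGG} M.~Babaioff, K.~Goldner, and Y.~A.~Gonczarowski. Bulow-Klemperer-style results for welfare maximization in two-sided markets. In \emph{SODA}, 2020. arXiv:1903.06696.

\bibitem{BBM} D.~Bergemann, B.~Brooks, and S.~Morris. First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica}, 85(1), 2017.

\bibitem{BCWWX} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

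\bibitem{BK} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.

\bibitem{BW} J.~Burkett and K.~Woodward. Uniform price auctions with a last accepted bid pricing rule. \emph{Journal of Economic Theory}, 185, 2020.

\bibitem{CLMZ} Y.~Cai, C.~Liaw, A.~Mehta, and M.~Zhao. The power of two-sided recruitment in two-sided markets. In \emph{STOC}, 2024. arXiv:2307.03844.

\bibitem{CT} R.~Cole and Y.~Tao. Large market games with near optimal efficiency. In \emph{EC}, 2016. arXiv:1508.07370.

\bibitem{CS} M.~W.~Cripps and J.~M.~Swinkels. Efficiency of large double auctions. \emph{Econometrica}, 74(1), 2006.

\bibitem{DMSW} Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, 2022.

\bibitem{FILRS} M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden, and V.~Syrgkanis. The price of anarchy in large games. In \emph{STOC}, 2016. arXiv:1503.04755.

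\bibitem{FH} Y.~Feng and J.~D.~Hartline. An end-to-end argument in mechanism design (prior-independent auctions for budgeted agents). In \emph{FOCS}, 2018.

\bibitem{HSV} J.~Hartline, A.~Shah, and M.~vonAllmen. Robust analysis of first-price auctions with large supply. arXiv:2611.10294, 2026.

\bibitem{KMST} B.~de~Keijzer, E.~Markakis, G.~Sch\"afer, and O.~Telelis. On the inefficiency of standard multi-unit auctions. In \emph{ESA}, 2013. arXiv:1303.1646.

\bibitem{KN} I.~Kremer and K.~G.~Nyborg. Underpricing and market power in uniform price auctions. \emph{Review of Financial Studies}, 17(3), 2004.

\bibitem{LP} B.~Lucier and R.~Paes Leme. GSP auctions with correlated types. In \emph{EC}, 2011.

\bibitem{McAfee} R.~P.~McAfee. A dominant strategy double auction. \emph{Journal of Economic Theory}, 56(2), 1992.

\bibitem{MS} R.~B.~Myerson and M.~A.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2), 1983.

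\bibitem{Roughgarden} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), 2015.

\bibitem{RSW} A.~Rustichini, M.~A.~Satterthwaite, and S.~R.~Williams. Convergence to efficiency in a simple market with incomplete information. \emph{Econometrica}, 62(5), 1994.

\bibitem{SW} M.~A.~Satterthwaite and S.~R.~Williams. The rate of convergence to efficiency in the buyer's bid double auction as the market becomes large. \emph{Review of Economic Studies}, 56(4), 1989.

\bibitem{Swinkels} J.~M.~Swinkels. Efficiency of large private value auctions. \emph{Econometrica}, 69(1), 2001.

\bibitem{Williams} S.~R.~Williams. Existence and convergence of equilibria in the buyer's bid double auction. \emph{Review of Economic Studies}, 58(2), 1991.

\bibitem{Wilson} R.~Wilson. Incentive efficiency of double auctions. \emph{Econometrica}, 53(5), 1985.

\end{thebibliography}

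\end{document}
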